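\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\diag}{diag}

\title{A product bound for levels and the generalized spectral characterization of mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a mixed graph of order $n$ with Hermitian adjacency matrix $A$ and nonsingular walk matrix $W=[e,Ae,\ldots,A^{n-1}e]$, and put $\theta=2^{-\lfloor n/2\rfloor}\det W$. Each mixed graph $H$ with the same generalized spectrum as $G$ is obtained from $G$ by a unique Gaussian rational unitary matrix fixing the all-one vector $e$. Let $\ell_H$ be its level, and let $H^\T$ be the converse of $H$. We prove, with no further hypothesis, that $\ell_H\ell_{H^\T}$ divides both $\theta$ and the product of the last two invariant factors of $W$. We deduce that a self-converse mixed graph is determined by its generalized spectrum whenever $|\theta|$ is square-free. This proves a conjecture of Wang, Qiu, Qian and Wang, and shows that their requirement that $|\theta|$ be odd is unnecessary. Their conjecture on determination among all mixed graphs follows as well. For undirected graphs, the bound proves a conjecture of Wang, Luo and Wang and removes the oddness assumption from Wang's criterion. Examples show that the bound is attained at every prime.
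\end{abstract}

\section{Introduction}

A central question of spectral graph theory asks which graphs can be recovered from their eigenvalues; see the survey \cite{vDH}. Much more is known when the spectrum of the complement is also given. The two spectra form the \emph{generalized spectrum}, and a graph is \emph{determined by its generalized spectrum} (DGS) if it shares this pair with no non-isomorphic graph. Building on Johnson and Newman \cite{JN}, Wang and Xu \cite{WX} related this property to the arithmetic of the \emph{walk matrix} $W(G)=[e,Ae,\ldots,A^{n-1}e]$, where $A$ is the adjacency matrix and $e$ is the all-one vector. We call $G$ \emph{controllable} if $\det W(G)\ne0$, and we write
\[
\theta(G)=2^{-\lfloor n/2\rfloor}\det W(G).
\]

\begin{theorem}[Wang \cite{W13,W17}]\label{wang}
An undirected graph $G$ is DGS if the integer $\theta(G)$ is odd and square-free.
\end{theorem}

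A \emph{mixed graph} is a simple graph in which some edges have been given a direction. Its \emph{Hermitian adjacency matrix} $A(G)=(a_{uv})$, due to Liu and Li \cite{LL} and Guo and Mohar \cite{GM}, has $a_{uv}=1$ for an undirected edge $u\sim v$, has $a_{uv}=i$ and $a_{vu}=-i$ for an arc $u\to v$, and is zero elsewhere. Reversing all arcs gives the \emph{converse} $G^\T$, and $G$ is \emph{self-converse} if $G^\T\cong G$. We define $W(G)$, $\theta(G)$ and controllability as above. Then $\theta(G)$ is a Gaussian integer, and it is real or purely imaginary if $G$ is self-converse \cite{WQQW}. Throughout, the vertex set is $\{1,\ldots,n\}$ with $n\ge2$, and $J=ee^*$.

The generalized spectrum of a mixed graph $G$ consists of the spectra of $A(G)$ and $J-I-A(G)$. Let $\C(G)$ be the set of mixed graphs having the same generalized spectrum as $G$; these are the graphs $\mathbb R$-cospectral to $G$ in the language of \cite{WQQW}. The set $\C(G)$ is closed under taking converses. A self-converse $G$ is called \emph{DGS} if every self-converse member of $\C(G)$ is isomorphic to $G$, and \emph{strongly DGS} if every member is.

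If $G$ is controllable and $H\in\C(G)$, then
\[
U_H=W(H)W(G)^{-1}
\]
is a unitary matrix that fixes $e$ and carries $A(G)$ to $A(H)$. Its \emph{level} $\ell_H$ is the least common denominator of its entries in $\Z[i]$, normalized by $\operatorname{Re}\ell_H>0$ and $\operatorname{Im}\ell_H\ge0$. We have $\ell_H=1$ exactly when $H\cong G$. (The matrix used in \cite{WQQW} is $U_H^{-1}$, whose level is an associate of $\overline{\ell_H}$.) The main theorem of Wang, Qiu, Qian and Wang is the following.

\begin{theorem}[{\cite[Theorem 22]{WQQW}}]\label{old}
Let $G$ be self-converse, with $|\theta(G)|$ odd and square-free. Then $\ell_H\in\{1,1+i\}$ for every self-converse $H\in\C(G)$.
\end{theorem}

They left the level $1+i$ open. Part (a) below is their Conjecture 7. Part (b) is from the journal version \cite{WQQW2}, where the hypothesis is expressed by calling $\theta(G)$ \emph{norm-free}.

\begin{conjecture}[\cite{WQQW,WQQW2}]\label{conj}
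Let $G$ be self-converse, with $|\theta(G)|$ odd and square-free.
\begin{enumerate}
\item[\rm(a)] $G$ is DGS.
\item[\rm(b)] If no prime $p\equiv1\pmod4$ divides $\theta(G)$, then $G$ is strongly DGS.
\end{enumerate}
\end{conjecture}

A criterion of this kind was later proved by Ji, Wang, Wang and Zhang \cite{JWWZ} for a different adjacency matrix, defined over the Eisenstein integers. We prove both parts of Conjecture \ref{conj}, without the oddness assumption.

\begin{theorem}\label{dgs}
Let $G$ be a self-converse mixed graph such that the integer $|\theta(G)|$ is square-free. Then $G$ is DGS. If moreover no prime $p\equiv1\pmod4$ divides $\theta(G)$, then $G$ is strongly DGS.
\end{theorem}

The main result of the paper, which lies behind Theorem \ref{dgs}, assumes neither square-freeness nor that any graph is self-converse.

\begin{theorem}\label{main}
Let $G$ be a controllable mixed graph, and let $d_1\mid d_2\mid\cdots\mid d_n$ be the invariant factors of $W(G)$ over $\Z[i]$. For every $H\in\C(G)$,
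\[
\ell_H\,\ell_{H^\T}\mid\theta(G)\qquad\text{and}\qquad \ell_H\,\ell_{H^\T}\mid d_{n-1}d_n .
\]
\end{theorem}

This also gives new information on undirected graphs. For these, Wang, Luo and Wang \cite{WLW}, improving on \cite{QWWZ}, proved that $2v_p(\ell_H)\le v_p(\det W(G))$ when $p$ is an odd prime and $W(G)$ has rank $n-1$ modulo $p$. Here $v_p$ is the $p$-adic valuation. They conjectured that $2v_p(\ell_H)\le v_p(d_{n-1}d_n)$ for all odd $p$, with no rank condition. Taking $H=H^\T$ in Theorem \ref{main} proves their conjecture, covers $p=2$, and removes the word ``odd'' from Theorem \ref{wang}.

\begin{corollary}\label{undirected}
Let $G$ be a controllable undirected graph, and let $H\in\C(G)$ be undirected. Then $\ell_H^2$ divides both $\theta(G)$ and $d_{n-1}d_n$. In particular, $G$ is DGS whenever $\theta(G)$ is a square-free integer.
\end{corollary}

A mixed graph that is not self-converse can at best be determined up to taking the converse. In this generality we obtain the following count.

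\begin{theorem}\label{count}
Let $G$ be a mixed graph such that $\theta(G)$ is square-free in $\Z[i]$, with $r$ non-associate Gaussian prime factors. Then $\C(G)$ has at most $2^r$ isomorphism classes. If $r=1$, every member of $\C(G)$ is isomorphic to $G$ or $G^\T$. If $G$ is self-converse, there are at most $3^s$ classes, where $s$ is the number of primes $p\equiv1\pmod4$ dividing $\theta(G)$.
\end{theorem}

\begin{example}
Add an arc to an undirected $6$-cycle, between two vertices at distance two. The result is self-converse and has $\det W=\pm16$, so $|\theta|=2$. It is strongly DGS by Theorem \ref{dgs}, although Conjecture \ref{conj} does not apply. The path $1\to2\sim3\sim4$ has $\theta=\pm(1+2i)$, so it is determined up to converse by Theorem \ref{count}.
\end{example}

We work with lattices rather than with null vectors modulo a prime. For undirected graphs this viewpoint appears in Xiang's proof that almost all graphs are DGS \cite{X}. There the mates of $G$ give unimodular lattices containing the column lattice of $W$, and the discriminant module of the column lattice is shown to be cyclic over $\Z[x]$. The idea of enlarging the column lattice by a vector $\frac12\varphi(A)e$, where $\varphi$ depends only on the spectrum, comes from \cite{W17,QWWZ}. We add two ingredients. The first is a duality argument that turns cyclicity into a bound on a product of two levels. The second is an \emph{operator} $\frac12\varphi(T)$, built from a Pfaffian, which preserves the lattices of all mates and makes the dual of the enlarged lattice cyclic again.

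In Section 2 we attach a lattice to each member of $\C(G)$. Section 3 collects the divisibility relations and congruences that we need, and Theorem \ref{main} is proved in Section 4. In Section 5 we deduce Theorems \ref{dgs} and \ref{count} and discuss sharpness. Section 6 contains concluding remarks.

\section{Gaussian rational unitary matrices and their lattices}

From now on $G$ is a controllable mixed graph, $A=A(G)$, $W=W(G)$ and $V=\mathbb Q(i)^n$. Note that $A(H^\T)=\overline{A(H)}$ and $W(H^\T)=\overline{W(H)}$. The first lemma is known \cite{JN,WX,WQQW}, and we include the short proof.

\begin{lemma}\label{unitary}
Let $H\in\C(G)$. Then $W(H)^*W(H)=W^*W$, and $U_H$ is the unique unitary matrix with $U_He=e$ and $U_HAU_H^*=A(H)$. Moreover, $\ell_H=1$ if and only if $H\cong G$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $A$. Since
\[
\det(tI-A+J)=\chi(t)\Bigl(1+\sum_{j\ge0}(e^*A^je)\,t^{-j-1}\Bigr),
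\]
the generalized spectrum determines $\chi$ and all the numbers $e^*A^je$. Hence $W(H)^*W(H)=W^*W$, and $U_H$ is unitary. By the Cayley--Hamilton theorem, $U_HA^je=A(H)^je$ holds for $0\le j\le n$. This gives $U_He=e$ and $U_HA=A(H)U_H$. Any unitary matrix with these properties maps $W$ to $W(H)$, so it equals $U_H$. Finally, a unitary matrix over $\Z[i]$ that fixes $e$ is a permutation matrix.
\end{proof}

For a rational prime $p$, let $R_p=\{z/m: z\in\Z[i],\ m\in\Z,\ p\nmid m\}$. A divisibility holds in $\Z[i]$ if and only if it holds in every $R_p$. The letter $R$ denotes $\Z[i]$ or one of the rings $R_p$. All of them are principal ideal domains.

A \emph{lattice} is the $R$-span of a basis of $V$. For lattices $L'\subseteq L$, the \emph{index} $[L:L']$ is the determinant of a matrix expressing a basis of $L'$ in a basis of $L$. The \emph{exponent} $\exp X$ of a finite $R$-module $X$ is a generator of its annihilator. Both are defined up to units, and $\exp(L/L')$ divides $[L:L']$. Given a nondegenerate symmetric bilinear form $b$ on $V$, the \emph{dual} of $L$ is $L^\sharp=\{x\in V:b(x,L)\subseteq R\}$. We use the standard rules
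\[
L^{\sharp\sharp}=L,\qquad (L\cap L')^\sharp=L^\sharp+L'^\sharp,\qquad [L'^\sharp:L^\sharp]=[L:L']\quad\text{if }L'\subseteq L .
\]

For $H\in\C(G)$, define
\[
M_H=U_H^{-1}R^n,\qquad \delta_H=[M_G:M_G\cap M_H].
\]
Thus $M_G=R^n$. The lattice $M_H$ contains $e$ and is invariant under $A$ and $J$. Also $cM_G\subseteq M_H$ if and only if $cU_H$ has entries in $R$. Therefore
\begin{equation}\label{basic}
\exp\bigl(M_G/(M_G\cap M_H)\bigr)=\ell_H,\qquad \ell_H\mid\delta_H,\qquad [M_H:WR^n]=\det W(H).
\end{equation}

\begin{lemma}\label{form}
There is a nondegenerate symmetric bilinear form $b$ on $V$ such that $A$ and $J$ are self-adjoint, $b(e,y)=e^*y$ for all $y$, and $M_H^\sharp=M_{H^\T}$ for every $H\in\C(G)$.
\end{lemma}

\begin{proof}
The matrix $W^*W$ is real, symmetric and nonsingular. Put $b(W\xi,W\eta)=\xi^\T W^*W\eta$. By Lemma \ref{unitary}, $W^*W=W(H^\T)^\T W(H)$, and so
\[
b(x,y)=(U_{H^\T}x)^\T(U_Hy)\qquad\text{for every }H\in\C(G).
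\]
This formula gives $M_H^\sharp=M_{H^\T}$ and $b(e,y)=e^*y$. The latter shows that $J$ is self-adjoint. Since $A(H^\T)^\T=A(H)$, the formula also gives $b(Ax,y)=b(x,Ay)$.
\end{proof}

\section{Some divisibility relations and congruences}

\subsection{Lattices with a cyclic dual}

\begin{definition}\label{adm}
Let $b_0$ be a nondegenerate symmetric bilinear form on $V$, let $\Oo$ be a commutative $R$-algebra of $b_0$-self-adjoint operators containing $I$, and let $\Lambda$ be a lattice. Take duals with respect to $b_0$. The triple $(b_0,\Oo,\Lambda)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] for every $H\in\C(G)$, the lattice $M_H$ is $\Oo$-invariant, contains $\Lambda$, and has dual $M_{H^\T}$;
\item[(b)] $\Lambda^\sharp=\Oo w$ for some $w\in V$.
\end{enumerate}
\end{definition}

Taking duals in $\Lambda\subseteq M_{H^\T}$ shows that $\Lambda\subseteq M_H\subseteq\Lambda^\sharp$. The next lemma is the source of all our bounds.

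\begin{lemma}\label{key}
Let $(b_0,\Oo,\Lambda)$ be admissible and let $H\in\C(G)$. Then $\ell_{H^\T}$ divides the exponent of $(M_G\cap M_H)/\Lambda$. Consequently, $\delta_H\ell_{H^\T}$ divides $[M_G:\Lambda]$.
\end{lemma}

\begin{proof}
Let $c$ be this exponent. From $c(M_G\cap M_H)\subseteq\Lambda$ we get
\[
c\Lambda^\sharp\subseteq(M_G\cap M_H)^\sharp=M_G^\sharp+M_H^\sharp .
\]
So $cw=x+y$ with $x\in M_G^\sharp$ and $y\in M_H^\sharp=M_{H^\T}$.

Let $m\in M_G$. Since $M_G\subseteq\Lambda^\sharp$, we can write $m=\alpha w$ with $\alpha\in\Oo$, and then $cm=\alpha x+\alpha y$. The vector $\alpha y$ lies in $M_{H^\T}$ by invariance. For every $\beta\in\Oo$ we have $\beta m\in M_G$, and hence
\[
b_0(\alpha x,\beta w)=b_0(x,\beta\alpha w)=b_0(x,\beta m)\in R .
\]
Thus $\alpha x\in(\Oo w)^\sharp=\Lambda\subseteq M_{H^\T}$. We have shown that $cM_G\subseteq M_{H^\T}$, that is, $\ell_{H^\T}\mid c$. The last assertion follows from $[M_G:\Lambda]=\delta_H\,[M_G\cap M_H:\Lambda]$.
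\end{proof}

\begin{lemma}\label{two}
Let $X\cong R/(d_1)\oplus\cdots\oplus R/(d_n)$ with $d_1\mid\cdots\mid d_n\neq0$, and let $X_0$ be a submodule. Then $\exp(X_0)\exp(X/X_0)$ divides $d_{n-1}d_n$.
\end{lemma}

\begin{proof}
Fix a prime $\pi$ of $R$ and pass to $\pi$-primary parts. Let $a,a',c_0,c_1$ be the valuations of $d_n$, $d_{n-1}$, $\exp X_0$, $\exp(X/X_0)$, respectively. Since $c_0,c_1\le a$, we may assume $c_0,c_1>a'$. The module $\pi^{a'}X$ has length $a-a'$. It maps onto $\pi^{a'}(X/X_0)$, which has length at least $c_1-a'$. The kernel contains $\pi^{a'}X_0$, which has length at least $c_0-a'$. Hence $a-a'\ge c_0+c_1-2a'$, as required.
\end{proof}

\subsection{Even Hermitian matrices}

In this subsection $R=R_2$, and conjugation acts on $R[t]$ through the coefficients. For all $z\in R[t]$,
\begin{equation}\label{conjmod}
\bar z\equiv z\pmod 2,\qquad z+\bar z\equiv0\pmod2 .
\end{equation}
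Call a Hermitian matrix over $R[t]$ \emph{even} if its diagonal entries are divisible by $2$. By \eqref{conjmod}, such a matrix is alternating modulo $2$. For an even Hermitian matrix $X=(x_{uv})$ of order $2k$, put
\[
\haf X=\sum_\mu x(\mu),\qquad x(\mu)=\prod_{uv\in\mu,\ u<v}x_{uv},
\]
where $\mu$ runs over the perfect matchings of $\{1,\ldots,2k\}$. Modulo $2$, this is the Pfaffian of $X$.

\begin{lemma}\label{haf}
If $X$ is even Hermitian of order $2k$, then $\det X\equiv(-1)^k\haf X\cdot\overline{\haf X}\pmod4$.
\end{lemma}

\begin{proof}
As in the Harary--Sachs formula, group the permutations in the expansion of $\det X$ by their underlying graph $F$. Its components are loops, edges and cycles. Up to a common sign, a loop contributes the factor $x_{uu}$, an edge contributes $x_{uv}\overline{x_{uv}}$, and a cycle $C$ contributes $x(C)+\overline{x(C)}$. Here $x(C)$ is the product of the entries along one orientation of $C$. The factors of loops and cycles are divisible by $2$, and the order of $X$ is even. So modulo $4$ only two kinds of $F$ remain: perfect matchings, which have sign $(-1)^k$, and graphs consisting of one even cycle and disjoint edges, whose sign is immaterial.

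Next group the terms $x(\mu)\overline{x(\mu')}$ of $\haf X\cdot\overline{\haf X}$ by $F=\mu\cup\mu'$. An edge of $F$ again contributes $x_{uv}\overline{x_{uv}}$. An even cycle $C$ with perfect matchings $\nu,\nu'$ contributes $z+\bar z$, where $z=x(\nu)\overline{x(\nu')}$. Thus the same two kinds of $F$ remain modulo $4$. By \eqref{conjmod} we have $z\equiv x(C)\pmod2$, and hence $z+\bar z\equiv x(C)+\overline{x(C)}\pmod4$. The lemma follows by comparing the two expansions.
\end{proof}

\begin{lemma}\label{pf}
Let $S,S'$ be even Hermitian matrices of order $2k$ over $R$, where $\det S$ is a unit, and let $T=S^{-1}S'$. Then there is a monic $\varphi\in R[t]$ of degree $k$ with
\[
\varphi(T)\equiv0\pmod2\qquad\text{and}\qquad\det(tI-T)\equiv\varphi\bar\varphi\pmod4 .
\]
\end{lemma}

\begin{proof}
Put $X=tS-S'$ and $h=\haf X$. Then $\deg h\le k$, and the coefficient of $t^k$ in $h$ is $u=\haf S$. By Lemma \ref{haf}, $(-1)^ku\bar u\equiv\det S\pmod4$, so $u$ is a unit. Let $\varphi=h/u$. Lemma \ref{haf} applied to $X$ gives $\det S\cdot\det(tI-T)\equiv\det S\cdot\varphi\bar\varphi\pmod4$, which is the second congruence.

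The first is the Cayley--Hamilton theorem for Pfaffians. Since $X$ is alternating over $(R/2R)[t]$, the row expansion of the Pfaffian provides a matrix $\tilde X$ over this ring with $\tilde XX=hI$. Write $\tilde XS=\sum_jF_jt^j$ and $h=\sum_jh_jt^j$. From $\tilde XS(tI-T)=hI$ we get $h_jI=F_{j-1}-F_jT$. Multiplying by $T^j$ on the right and summing gives $h(T)\equiv0\pmod2$.
\end{proof}

\begin{lemma}\label{unique}
Let $\varphi,\psi\in R[t]$ be monic of degree $k$. If $\varphi\bar\varphi\equiv\psi\bar\psi\pmod4$, then $\varphi\equiv\psi\pmod2$.
\end{lemma}

\begin{proof}
Write $\varphi=f+ig$ and $\psi=f_1+i(g+h)$, where $f,f_1,g,h$ have real coefficients. Then $f$ is monic of degree $k$, while $g$ and $h$ have smaller degree. The hypothesis says that $f^2+g^2\equiv f_1^2+(g+h)^2\pmod4$. Reducing modulo $2$ gives $f_1\equiv f+h\pmod2$, so $f_1^2\equiv(f+h)^2\pmod4$. Substituting, we obtain $2h(f+g+h)\equiv0\pmod4$. Since $f+g+h$ is monic, $h\equiv0\pmod2$, and then $f_1\equiv f\pmod 2$.
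\end{proof}

\section{Main result}

We prove Theorem \ref{main} in the following slightly stronger form; recall that $\ell_H\mid\delta_H$.

\begin{theorem}\label{strong}
For every $H\in\C(G)$, we have $\delta_H\ell_{H^\T}\mid\theta(G)$ and $\ell_H\ell_{H^\T}\mid d_{n-1}d_n$ in $\Z[i]$.
\end{theorem}

The first divisibility rests on the following proposition.

\begin{proposition}\label{local}
For every prime $p$ there is an admissible triple $(b_0,\Oo,\Lambda)$ over $R_p$ such that $[M_H:\Lambda]=\theta(H)$ for all $H\in\C(G)$.
\end{proposition}

\subsection{The case of an odd prime}

\begin{lemma}\label{first}
Over each of our rings $R$, the triple $(b,R[A],WR^n)$ is admissible.
\end{lemma}

\begin{proof}
Condition (a) of Definition \ref{adm} was verified in Section 2. Define $w$ by $b(w,A^je)=0$ for $0\le j<n-1$ and $b(w,A^{n-1}e)=1$. Consider the matrix with entries $b(A^jw,A^le)=b(w,A^{j+l}e)$, where $0\le j,l<n$. These entries lie in $R$ by the Cayley--Hamilton theorem. They equal $0$ for $j+l<n-1$ and $1$ for $j+l=n-1$. So the determinant is $\pm1$, and $w,Aw,\ldots,A^{n-1}w$ is a basis of $(WR^n)^\sharp$.
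\end{proof}

If $p$ is odd, then $2$ is a unit in $R_p$. Thus Lemma \ref{first} and \eqref{basic} prove Proposition \ref{local} in this case.

\subsection{The case $p=2$}

Let $R=R_2$ and $k=\lfloor n/2\rfloor$. Put $V_0=V$ and $\Lambda_1=0$ if $n$ is even. Put $V_0=\{x\in V:e^*x=0\}$ and $\Lambda_1=Re$ if $n$ is odd. In both cases $\dim V_0=2k$. Write $N_H=M_H\cap V_0$. We first replace $A$ by an operator to which Lemma \ref{pf} applies.

\begin{lemma}\label{model}
There exist a nondegenerate symmetric bilinear form $b_0$ on $V$, a $b_0$-self-adjoint operator $T$ on $V_0$ and a vector $v\in V_0$ such that the following hold for every $H\in\C(G)$.
\begin{enumerate}
\item[\rm(i)] $M_H^\sharp=M_{H^\T}$, and $M_H=N_H\oplus\Lambda_1$ is an orthogonal sum.
\item[\rm(ii)] $v\in N_H$, and in some basis of $N_H$ the matrix of $T$ is $S^{-1}S'$, where $S$ and $S'$ are even Hermitian over $R$ and $\det S$ is a unit.
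\item[\rm(iii)] $WR^n=Rv\oplus RTv\oplus\cdots\oplus RT^{2k-1}v\oplus\Lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $U_H$ commutes with $J$.

\smallskip\noindent\emph{Case 1: $n$ is even.} Put
\[
b_0(x,y)=b\bigl(x,(I-J)y\bigr),\qquad T=(I-J)^{-1}A=A+\frac{JA}{1-n},\qquad v=e .
\]
Since $\det(I-J)=1-n$ is a unit, $I-J$ maps each $M_H$ onto itself. So (i) follows from Lemma \ref{form}. The operator $T$ is self-adjoint because $b_0(x,Ty)=b(x,Ay)$ is symmetric. In the basis formed by the columns of $U_H^{-1}$, its matrix is $(I-J)^{-1}A(H)$. Both $I-J$ and $A(H)$ have zero diagonal, so (ii) holds.

\smallskip\noindent\emph{Case 2: $n$ is odd.} Let $P=I-J/n$, and put
\[
b_0=b,\qquad T=PA|_{V_0},\qquad v=PAe .
\]
The map $P$ is the $b$-orthogonal projection onto $V_0$, so $T$ is self-adjoint. As $n$ is a unit, $P$ and $J/n$ map $M_H$ onto $N_H$ and $Re$, respectively. This gives (i) and $v\in N_H$. Let $Z$ be the matrix with columns $e_j-e_n$ for $1\le j<n$, where $e_j$ is the $j$th coordinate vector. The columns of $U_H^{-1}Z$ form a basis of $N_H$. The matrix $T_H$ of $T$ in this basis satisfies $ZT_H=PA(H)Z$. Since $Z^*P=Z^*$, we get $T_H=S^{-1}S'$ with $S=Z^*Z$ and $S'=Z^*A(H)Z$. Here $\det S=n$, and the diagonal entries of $S$ and $S'$ are $2$ and $-2\operatorname{Re}A(H)_{jn}$, respectively. This proves (ii).

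\smallskip
In both cases $Tx-Ax\in Re$ for $x\in N_G$. By induction, $T^jv$ differs from $A^je$ (in Case 1) or from $A^{j+1}e$ (in Case 2) by an $R$-combination of earlier columns of $W$. This proves (iii).
\end{proof}

Let $\chi_T\in R[t]$ be the characteristic polynomial of $T$, which does not depend on $H$.

\begin{lemma}\label{Y}
There is a monic $\varphi\in R[t]$ of degree $k$ such that $\chi_T\equiv\varphi\bar\varphi\pmod4$ and the operator $Y=\frac12\varphi(T)$ preserves $N_H$ for every $H\in\C(G)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{model}(ii) and \ref{pf}, for each $H$ we have $TN_H\subseteq N_H$, and there is a monic $\varphi_H$ of degree $k$ with $\varphi_H(T)N_H\subseteq2N_H$ and $\varphi_H\bar\varphi_H\equiv\chi_T\pmod4$. Lemma \ref{unique} shows that $\varphi_H\equiv\varphi_G\pmod2$. So $\varphi=\varphi_G$ works for all $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} for $p=2$]
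Let $\Oo_0$ be the $R$-span of the $2k$ operators
\begin{equation}\label{basis}
I,\ T,\ \ldots,\ T^{k-1},\ Y,\ TY,\ \ldots,\ T^{k-1}Y ,
\end{equation}
and put $\Lambda_0=\Oo_0v$. Applied to $v$, the list \eqref{basis} gives vectors that arise from $v,Tv,\ldots,T^{2k-1}v$ by a triangular matrix whose diagonal consists of $k$ entries $1$ and $k$ entries $\frac12$. So these vectors form a basis of $V_0$.

\smallskip\noindent\textbf{Claim 1.} \emph{$\Oo_0=R[T,Y]$.}

Every element of $R[T]$ is $f(T)$ with $\deg f<2k$. Write $f=q\varphi+r$ with $\deg q,\deg r<k$. Then $f(T)=2q(T)Y+r(T)$, so $R[T]\subseteq\Oo_0$. Next write $\chi_T=\varphi\bar\varphi+4s$ and $\varphi=\bar\varphi+2\rho$ with $s,\rho\in R[t]$. Since $\chi_T(T)=0$,
\[
\bar\varphi(T)Y=-2s(T),\qquad Y^2=-s(T)+\rho(T)Y .
\]
As $\bar\varphi$ is monic of degree $k$, the first identity gives $T^kY\in\Oo_0$, and hence $T\Oo_0\subseteq\Oo_0$. The second then gives $Y\Oo_0\subseteq\Oo_0$. This proves Claim 1.

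\smallskip\noindent\textbf{Claim 2.} \emph{The dual of $\Lambda_0$ in $V_0$ is $\Oo_0w_0$ for some $w_0\in V_0$.}

Define $w_0$ by $b_0(w_0,T^jv)=0$ for $0\le j<2k-1$ and $b_0(w_0,T^{2k-1}v)=2$. The functional $\tau(\alpha)=b_0(w_0,\alpha v)$ takes the value $1$ on $T^{k-1}Y$ and vanishes on the other members of \eqref{basis}. Thus $\tau(\Oo_0)\subseteq R$. Let $\alpha$ and $\beta$ run through \eqref{basis}. By Claim 1, the matrix with entries $b_0(\alpha w_0,\beta v)=\tau(\alpha\beta)$ has entries in $R$. It has the form
\[
\begin{pmatrix}0&E\\E^\T&*\end{pmatrix},\qquad E=\bigl(\tau(T^{j+l}Y)\bigr)_{0\le j,l<k}.
\]
The entries of $E$ are $0$ for $j+l<k-1$ and $1$ for $j+l=k-1$. So the whole matrix has determinant $\pm1$, and the vectors $\alpha w_0$ form a basis of the dual of $\Lambda_0$. This proves Claim 2.

\smallskip
Put $\Lambda=\Lambda_0\oplus\Lambda_1$. For even $n$, let $\Oo=\Oo_0$ and $w=w_0$. For odd $n$, let $\Oo=\Oo_0\times R$, where the second factor acts by scalars on the line spanned by $e$, and let $w=w_0+e$; here $\Lambda_1$ is self-dual because $b_0(e,e)=n$ is a unit. In both cases $\Oo$ is commutative, consists of self-adjoint operators, and satisfies $\Lambda^\sharp=\Oo w$. Condition (a) of Definition \ref{adm} follows from Lemmas \ref{model} and \ref{Y}. Finally, $[\Lambda:WR^n]=2^k$ by Lemma \ref{model}(iii) and the triangular change of basis above. So \eqref{basic} gives $[M_H:\Lambda]=\theta(H)$.
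\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Proposition \ref{local} and Lemma \ref{key}, $\delta_H\ell_{H^\T}$ divides $\theta(G)$ in every $R_p$, and hence in $\Z[i]$. Now take $R=\Z[i]$, $X=M_G/WR^n$ and $X_0=(M_G\cap M_H)/WR^n$. Then $\exp(X/X_0)=\ell_H$ by \eqref{basic}, and $\ell_{H^\T}\mid\exp X_0$ by Lemmas \ref{first} and \ref{key}. Lemma \ref{two} gives $\ell_H\ell_{H^\T}\mid d_{n-1}d_n$.
\end{proof}

Theorem \ref{main} and Corollary \ref{undirected} follow at once.

\section{Consequences and sharpness}

\subsection{Self-converse graphs and the level $1+i$}

\begin{lemma}\label{sc}
Let $H\in\C(G)$. If $H$ is self-converse, then $\ell_{H^\T}=\ell_H$, and so $\ell_H^2\mid\theta(G)$. If $G$ is self-converse, then $\ell_{H^\T}$ is an associate of $\overline{\ell_H}$, and so $|\ell_H|^2\mid\theta(G)$.
\end{lemma}

\begin{proof}
In the first case $W(H^\T)=PW(H)$ for a permutation matrix $P$, so $U_{H^\T}=PU_H$. In the second case $\overline W=PW$, so $U_{H^\T}=\overline{U_H}\,\overline WW^{-1}=\overline{U_H}P$. Now apply Theorem \ref{main}.
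\end{proof}

This already proves Conjecture \ref{conj}. To allow a factor $2$ in $\theta(G)$, we need one more observation.

\begin{lemma}\label{oneplusi}
If $H\in\C(G)$ and $\ell_H=1+i$, then $(1+i)^2\mid\delta_H$.
\end{lemma}

\begin{proof}
By \cite[Lemma 34]{WQQW}, a Gaussian rational unitary matrix of level $1+i$ that fixes $e$ becomes, after permuting rows and columns,
\[
\diag(U_0,\ldots,U_0,I),\qquad U_0=\frac1{1+i}\begin{pmatrix}1&i\\i&1\end{pmatrix},
\]
with $m\ge1$ blocks $U_0$. Relabel $G$ and $H$ so that $U_H$ has this form. For $x\in\Z[i]^2$, the vector $U_0x$ is integral exactly when $x_1\equiv x_2\pmod{1+i}$. Hence $\delta_H=(1+i)^m$ up to a unit, and it remains to exclude $m=1$.

Suppose that $m=1$. For a vertex $u\ge3$, the matrix $U_0$ maps $(a_{1u},a_{2u})^\T$ to the corresponding pair of entries of $A(H)$. It preserves the sum of the two entries and the sum of their squared moduli. These two numbers determine an unordered pair of elements of $\{0,1,i,-i\}$. So the difference $a_{1u}-a_{2u}$ is multiplied by $\pm1$. But $U_0$ multiplies the difference by $-i$, and hence $a_{1u}=a_{2u}$. Also $0=A(H)_{11}=\operatorname{Im}a_{12}$. Therefore the transposition $(1\,2)$ is an automorphism of $G$. Then $W$ has two equal rows, a contradiction.
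\end{proof}

\begin{proof}[Proof of Theorem \ref{dgs}]
As $G$ is self-converse, $\theta(G)$ is an associate of the square-free integer $|\theta(G)|$. So $(1+i)^3\nmid\theta(G)$, and every other Gaussian prime divides $\theta(G)$ at most once. Let $H\in\C(G)$. If $H$ is self-converse, then $\ell_H^2\mid\theta(G)$ gives $\ell_H\in\{1,1+i\}$. If $H$ is arbitrary and no prime $p\equiv1\pmod4$ divides $\theta(G)$, then $|\ell_H|^2\mid\theta(G)$ gives the same conclusion, because a prime $p\equiv3\pmod4$ divides a norm to an even power.

If $\ell_H=1+i$, then $\ell_{H^\T}=1+i$ by Lemma \ref{sc}. Lemma \ref{oneplusi} and Theorem \ref{strong} then give $(1+i)^3\mid\theta(G)$, which is false. Hence $\ell_H=1$ and $H\cong G$.
\end{proof}

\subsection{The number of cospectral mates}

Raza, Ahmad, Shabbir and Abbas \cite{RASA} bounded the number of mates of certain undirected graphs by showing that a mate is determined by its level. We follow the same plan.

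\begin{lemma}\label{samelevel}
Suppose that $\theta(G)$ is square-free in $\Z[i]$. If $H,F\in\C(G)$ and $\ell_H=\ell_F$, then $H\cong F$.
\end{lemma}

\begin{proof}
It suffices to show that $M_H=M_F$ over every $R_p$, for then $U_FU_H^{-1}$ is a permutation matrix. Take a triple as in Proposition \ref{local}. The indices $[M_G:\Lambda]=\theta(G)$ and $[\Lambda^\sharp:M_G]=[M_{G^\T}:\Lambda]=\overline{\theta(G)}$ are square-free. In particular, a submodule of $M_G/\Lambda$ is determined by the exponent of its quotient. By \eqref{basic}, $M_G\cap M_H=M_G\cap M_F$. Call this lattice $L$. Since $U_H$ and $U_F$ are unitary, $M_G$, $M_H$ and $M_F$ are self-dual for the Hermitian product $x^*y$. Taking Hermitian duals gives $M_G+M_H=M_G+M_F$. Call this lattice $L'$. As $\Oo$-modules,
\[
L'/L=M_G/L\oplus M_H/L=M_G/L\oplus M_F/L .
\]

Suppose that $M_H\ne M_F$. The projection along $M_H/L$ is then a nonzero $\Oo$-linear map $M_F/L\to M_G/L$. It is nonzero on the $\pi$-primary parts for some prime $\pi$ of $R_p$. These parts have length at most one, because $M_G/L$ is a quotient of $M_G/\Lambda$ and $M_F/L\cong L'/M_G\subseteq\Lambda^\sharp/M_G$. So the $\pi$-part of $L'/L$ is a direct sum of two isomorphic simple $\Oo$-modules. Since $\Oo$ is commutative, it is not cyclic. On the other hand, the $\pi$-part of $\Lambda^\sharp/\Lambda$ is cyclic and has length at most two, so it is isomorphic to its subquotient, the $\pi$-part of $L'/L$. This is a contradiction.
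\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Theorem \ref{main}, $\ell_H$ is one of the $2^r$ normalized divisors of $\theta(G)$, and Lemma \ref{samelevel} gives the first bound. If $r=1$, then $\ell_H=1$ or $\ell_{H^\T}=1$, so $H\cong G$ or $H\cong G^\T$. If $G$ is self-converse, then $|\theta(G)|$ is odd and square-free, and $|\ell_H|^2\mid\theta(G)$. So $\ell_H$ is, up to a unit, a product of one factor $1$, $\pi$ or $\bar\pi$ for each prime $\pi\bar\pi\equiv1\pmod4$ dividing $\theta(G)$. This leaves $3^s$ possibilities.
\end{proof}

\subsection{Sharpness}

In \cite[Example 8]{WQQW}, a self-converse graph $G$ with $\theta(G)=-17$ has a mate $H$ that is not self-converse. The graphs $G$, $H$ and $H^\T$ attain the bound $3^s$ with $s=1$. They also show that the condition on primes $p\equiv1\pmod4$ in Theorem \ref{dgs} cannot be dropped. The next result shows that the bound $\ell_H^2\mid\theta(G)$ is attained at every prime. In particular, the word ``square-free'' in Theorem \ref{dgs} cannot be relaxed to admit $|\theta(G)|=4$ or $9$.

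\begin{proposition}\label{sharp}
For every prime $p$ there are a controllable self-converse $G$ and a self-converse $H\in\C(G)$ with $\ell_H=p$ and $p^3\nmid\theta(G)$. For $p=2$ and $p=3$ one can have $|\theta(G)|=p^2$.
\end{proposition}

\begin{proof}
\emph{Case 1: $p=2$.} Let $G$ be the undirected graph on $\{1,\ldots,9\}$ with edges
\[
26,\ 27,\ 35,\ 37,\ 45,\ 46,\ 57,\ 58,\ 68,\ 89 .
\]
A direct calculation gives $\det W=\pm64$, so $|\theta(G)|=4$. Godsil--McKay switching \cite{GMcK} on $\{1,2,3,4\}$ produces a graph $H$ with $U_H=\diag(\frac12J_4-I_4,I_5)$, which has level $2$.

\smallskip\noindent\emph{Case 2: $p$ is odd.} Let $S$ be the Hermitian adjacency matrix of the directed cycle on $\Z/p\Z$. For $a\neq0$ in $\Z/p\Z$, put $x=i(e_a-e_0)$. Add two vertices $z,y$, with $a\to z\to0$ and $z\sim y$. This gives a mixed graph $G$ with
\[
A=\begin{pmatrix}S&x&0\\x^*&0&1\\0&1&0\end{pmatrix}.
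\]
Let $H$ be obtained by replacing $x$ with $-x$. The reflection $j\mapsto a-j$ shows that $G$ and $H$ are self-converse. The unitary matrix $\diag(\frac2pJ_p-I_p,I_2)$ fixes $e$, carries $A$ to $A(H)$, and has level $p$. It remains to compute $\theta(G)$.

The indicator vector $f$ of the cycle satisfies $Af=0$, and $e=f+(I+A)e_y$. Let $A'$ be the restriction of $A$ to $f^\perp$. Computing determinants in orthonormal bases, we get
\[
|\det W|=\sqrt p\,|\det A'|\,|\det(I+A')|\,D,\qquad D=|\det[e_y,A'e_y,\ldots,A'^{\,p}e_y]| .
\]
Put $\zeta=\exp(2\pi i/p)$. On the vectors orthogonal to $f$, the matrix $S$ has eigenvalues $\lambda_j=i(\zeta^j-\zeta^{-j})$ for $0<j<p$. The corresponding coordinates of $x$ have modulus $|1-\zeta^{aj}|/\sqrt p$. Column operations reduce $D$ to $|\det[x,Sx,\ldots,S^{p-2}x]|$, a Vandermonde determinant. Since $|\lambda_j-\lambda_l|=|\zeta^j-\zeta^l|\,|1+\zeta^{j+l}|$,
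\[
D=\prod_{0<j<p}\frac{|1-\zeta^{aj}|}{\sqrt p}\prod_{0<j<l<p}|\zeta^j-\zeta^l|\,|1+\zeta^{j+l}|
=p^{\frac{3-p}2}\,p^{\frac{p-2}2}\,2^{\frac{p-1}2}=2^{\frac{p-1}2}\sqrt p .
\]
For the last product we used that $j+l\equiv0$ occurs $(p-1)/2$ times, that the nonzero residues occur equally often, and that $\prod_{0<j<p}(1+\zeta^j)=1$. Expanding along the pendant vertex $y$ gives $|\det A'|=\prod_j|\lambda_j|=p$.

Since $S^p\equiv0\pmod p$, the integer $\det(I+S)$ is prime to $p$. Put $q_a=x^*(I+S)^{-1}x$, a $p$-integral rational number. A Schur complement gives $\det(I+A')=\det(I+A)=-q_a\det(I+S)$. Therefore
\[
|\theta(G)|=\tfrac12\,p^2\,|q_a\det(I+S)| .
\]
The matrix $(I+S)^{-1}$ is circulant with row sums $1$. If $g$ is its diagonal entry, then $\sum_{a\ne0}q_a=2pg-2\not\equiv0\pmod p$. So some $q_a$ is prime to $p$, and for this $a$ the graph $G$ is controllable with $p^3\nmid\theta(G)$. For $p=3$ we have $\det(I+S)=-2$ and $q_a=-1$, so $|\theta(G)|=9$.
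\end{proof}

\section{Concluding remarks}

We have shown that for every controllable mixed graph $G$ and every $H\in\C(G)$, the product $\ell_H\ell_{H^\T}$ divides both $\theta(G)$ and $d_{n-1}d_n$. This settles the conjectures of \cite{WQQW,WQQW2,WLW} stated in the introduction. It also shows that the prime $2$ needs no special hypothesis in the square-free criterion, either for undirected or for self-converse mixed graphs.

Two questions remain open here. Theorem \ref{strong} replaces one of the two levels by the index $\delta_H$, and we do not know whether both can be replaced, that is, whether $\delta_H\delta_{H^\T}$ always divides $\theta(G)$. Also, our criteria are sufficient but not necessary, and they do not decide whether almost all mixed graphs are determined up to converse by their generalized spectrum. That would be the analogue of the theorem of Xiang \cite{X}.

\begin{thebibliography}{99}
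\small
\bibitem{vDH} E. R. van Dam, W. H. Haemers, Which graphs are determined by their spectrum?, Linear Algebra Appl. 373 (2003) 241--272.
\bibitem{GMcK} C. D. Godsil, B. D. McKay, Constructing cospectral graphs, Aequationes Math. 25 (1982) 257--268.
\bibitem{GM} K. Guo, B. Mohar, Hermitian adjacency matrix of digraphs and mixed graphs, J. Graph Theory 85 (2017) 217--248.
\bibitem{JWWZ} Y. Ji, W. Wang, W. Wang, H. Zhang, Mixed graphs determined by their generalized Hermitian adjacency spectrum based on Eisenstein integers, Electron. J. Combin. 32(1) (2025) \#P1.56.
\bibitem{JN} C. R. Johnson, M. Newman, A note on cospectral graphs, J. Combin. Theory Ser. B 28 (1980) 96--103.
\bibitem{LL} J. Liu, X. Li, Hermitian-adjacency matrices and Hermitian energies of mixed graphs, Linear Algebra Appl. 466 (2015) 182--207.
\bibitem{QWWZ} L. Qiu, W. Wang, W. Wang, H. Zhang, Smith normal form and the generalized spectral characterization of graphs, Discrete Math. 346 (2023) 113177.
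\bibitem{RASA} M. Raza, O. U. Ahmad, M. Shabbir, W. Abbas, On the number of generalized cospectral mates of graphs, arXiv:2601.07373.
\bibitem{W13} W. Wang, Generalized spectral characterization of graphs revisited, Electron. J. Combin. 20(4) (2013) \#P4.
\bibitem{W17} W. Wang, A simple arithmetic criterion for graphs being determined by their generalized spectra, J. Combin. Theory Ser. B 122 (2017) 438--451.
\bibitem{WLW} W. Wang, J. Luo, L. Wang, On the levels of rational regular orthogonal matrices for generalized cospectral graphs, arXiv:2602.14213.
\bibitem{WQQW} W. Wang, L. Qiu, J. Qian, W. Wang, Generalized spectral characterization of mixed graphs, arXiv:1911.13004 (2019). Statement numbers refer to this version.
\bibitem{WQQW2} W. Wang, L. Qiu, J. Qian, W. Wang, Generalized spectral characterization of mixed graphs, Electron. J. Combin. 27(4) (2020) \#P4.55.
\bibitem{WX} W. Wang, C.-X. Xu, A sufficient condition for a family of graphs being determined by their generalized spectra, European J. Combin. 27 (2006) 826--840.
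\bibitem{X} Z. Xiang, Almost all graphs are determined by their generalized spectrum, arXiv:2610.11047.
\end{thebibliography}

\end{document}
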